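\documentclass[onecolumn,aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Schwinger Effect in Compact Space: Commensurate Circles Halve the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar QED on a spatial circle of circumference $L$ in a uniform external electric field $E$. In a constant field, the enhanced vacuum decay rate $\propto e^{-\pi m^2/2qE}$ proposed by Samantray and Singh is removed by the holonomy. We show that compactification can nevertheless produce an enhancement of this size, and that it depends on whether $\rho=8\pi/qEL^2$ is rational. Let the field be reversed at intervals $T\to\infty$. On the line, and for irrational $\rho$, the rate tends to Schwinger's. For rational $\rho$ we compute the limiting rate exactly in $m^2/qE$. Suitably shaped and timed reversals halve the Schwinger exponent, which we prove is optimal, while other timings make the rate vanish. In a field that is never reversed, rational $\rho$ produces spikes of current that grow linearly in time and are exponentially larger than the Schwinger current.
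\end{abstract}

\maketitle

\section{Background}

An electric field makes the vacuum unstable to pair creation \cite{Schwinger}. For a scalar of mass $m$ and charge $q$ on an infinite line, the decay rate per unit length is
\be
w_0=\frac{qE}{2\pi}\ln\left(1+e^{-\pi\lambda}\right),\qquad \lambda=\frac{m^2}{qE}. \label{w0}
\ee
Whether a compact dimension can weaken this exponential suppression has been asked several times. Brown \cite{Brown} proposed that on a circle shorter than $2m/qE$ the flux discharges without creating real pairs. Such processes involve a dynamical gauge field and were studied further in \cite{Draper,HKY,HMR}. For pair creation by an external field, Samantray and Singh \cite{SS} evaluated the effective action at its saddle points. They found no effect for $L<2m/qE$, an additional rate proportional to $e^{-\pi\lambda/2}$ for $L>2m/qE$, and a discontinuity in between. The real-time calculation of Qiu and Sorbo \cite{QS} instead gives the non-compact mean rate on every circle, with a periodic correction to the current. Yamada \cite{Yamada} studied the production of Kaluza--Klein modes and observed numerically that an individual mode can resonate in an oscillating field.

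Here we show that a finite fraction of the entire Kaluza--Klein tower can be made to act in phase, precisely when $8\pi/qEL^2$ is rational. Our main result, Eqs.~(\ref{rational})--(\ref{general}), is an exact decay rate of order $qE\,e^{-\pi\lambda/2}$ in a field that is reversed arbitrarily rarely. The same field on the line gives $w_0$, so the enhancement is due to compactness. It occurs on both sides of $L=2m/qE$, and its exponent is the best possible. Our second result, Eq.~(\ref{spike}), is an exponential enhancement of the current in a strictly constant field. We are not aware of either result in the literature.

Several ingredients are borrowed. Composing successive pair-creation events by transfer matrices is standard for periodic fields and for preheating \cite{NN,KLS,FLB}, as are the resulting fringes at individual momenta \cite{AD}. The alignment of quadratic phases at rational parameters underlies the Talbot effect \cite{BK} and the quantum resonances of the kicked rotor \cite{IS}. A dependence on rationality is also known for electrons in a driven ring with a scatterer \cite{Gorelik}.

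\section{Scalar QED on a circle in constant and slowly reversed fields}

Consider $ds^2=-dt^2+dx_1^2$ with $x_1\sim x_1+L$, and a complex scalar of mass $m>0$ with action
\be
S_\phi=-\int dt\,dx_1\left[(D_\mu\phi)^*D^\mu\phi+m^2|\phi|^2\right],\qquad D_\mu=\partial_\mu-iqA_\mu .
\ee
The external field is $Ef(t)$, with $qE>0$ and $|f|\le1$. The holonomy $\theta=-q\oint A_1dx_1$ obeys $\dot\theta=qELf$. We keep the notation $R_0=m/qE$ and $\sigma=L/2R_0$ of \cite{SS}, and define
\be
\rho=\frac{8\pi}{qEL^2}=\frac{2\pi}{\lambda\sigma^2}.
\ee
We set $qE=1$ in derivations and restore it in results. Unless stated otherwise, error terms may depend on the fixed parameters, such as $\lambda$ and $L$, but are uniform in the duration of the field, the mode number and the holonomy.

\emph{The winding terms.} For $f=1$, the proper-time representation of \cite{Draper,SS} reads, in real time,
\be
L_{\rm eff}=L^{(0)}_{\rm eff}+2\sum_{n\ge1}{\cal L}_n\cos n\theta(t),\qquad
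{\cal L}_n=\frac{qE}{4\pi}\int\frac{d\tau}{\tau\sin\tau}\,e^{-\lambda(\tau+n^2\sigma^2\cot\tau)}, \label{winding}
\ee
where $2\,{\rm Im}L^{(0)}_{\rm eff}=w_0$. The Feynman contour passes above the singularities, and can be taken from $0$ to $\pi/2$ and then to $\pi/2+i\infty$. On this contour the integral converges absolutely and is analytic in $\sigma>0$, so there is no discontinuity at $\sigma=1$.

To find the crossover, put $\tau=\pi/2+v$ and $\xi=\lambda^{2/3}(1-n^2\sigma^2)$. The exponent becomes $-\pi\lambda/2+\lambda n^2\sigma^2(\tan v-v)-\lambda^{1/3}\xi v$. Rotate the outgoing leg to $\arg v=\pi/3$. Then ${\rm Re}(\tan v-v)<0$ on both legs away from $v=0$, as one sees from ${\rm Re}\tan(v_1+iv_2)=\sin2v_1/(\cos2v_1+\cosh2v_2)$. Laplace's method with $\tan v-v\simeq v^3/3$ gives, for $\lambda\to\infty$ at bounded $\xi$,
\be
{\cal L}_n=\frac{qE}{2\pi\lambda^{1/3}}\,e^{-\pi\lambda/2}\left[{\rm Bi}(\xi)+i\,{\rm Ai}(\xi)+O(\lambda^{-1/3})\right].
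\ee
The imaginary part of order $e^{-\pi\lambda/2}$ found in \cite{SS} is therefore present. However, it multiplies $\cos n\theta(t)$, a factor dropped there, which integrates to zero over each Bloch period $2\pi/qEL$. It cannot be read as a rate. To find its physical consequences we evolve the modes for a finite time.

\emph{Transfer matrices.} Mode $j\in\mathbb Z$ has kinetic momentum $p=(2\pi j+\theta)/L$, so that $\dot p=f$, and obeys $\ddot\psi+\omega^2\psi=0$ with $\omega^2=p^2+\lambda$. Writing $\psi=(X_1+X_2)/\sqrt{2\omega}$ and $\dot\psi=-i\sqrt{\omega/2}\,(X_1-X_2)$ gives
\be
\dot X=\omega(-i\sigma_3+2g\sigma_1)X,\qquad g=\frac{fp}{4\omega^3}, \label{X}
\ee
where $\sigma_{1,2,3}$ are the Pauli matrices. The propagator has the form
\be
U=\begin{pmatrix}A&\bar B\\ B&\bar A\end{pmatrix},\qquad |A|^2-|B|^2=1,\qquad \ln\|U\|=\sinh^{-1}|B| .
\ee
Starting from the vacuum, each mode ends in a two-mode squeezed state. The pair production probability is thus
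\be
\mathbb P=1-e^{-W},\qquad W=\sum_j\ln|A_j|^2 .
\ee

Call a time interval a \emph{sweep} if $0\le f\le1$ on it and $f$ has total variation at most $2$. Negative $f$ is covered by $p\to-p$. On any part of a sweep where $|p|\ge K\ge1$, we have
\be
U=\exp\left(-i\sigma_3\int\omega\,dt\right)+O(K^{-2}). \label{adiabatic}
\ee
To see this, substitute $X=(1+g\sigma_2)Y$ in (\ref{X}), which gives
\be
\dot Y=-i\omega\sigma_3Y+(1+g\sigma_2)^{-1}\left(2i\omega g^2\sigma_3-\dot g\,\sigma_2\right)Y .
\ee
Here $|g|\le1/4K^2$, and both $\int|\dot g|\,dt$ and $\int\omega g^2dt\le\int dp/16|p|^3$ are $O(K^{-2})$. Gronwall's inequality then yields (\ref{adiabatic}). Where $|p|\le1$ we use $d\ln\|X\|/dt\le|\dot\omega|/2\omega$, whose integral is bounded because $p$ is monotonic and $\lambda>0$. Hence $U$ is uniformly bounded on all sweeps.

For $f=1$ the mode equation is solved by
\be
\psi=2^{-1/4}e^{-\pi(\lambda+i)/8}D_{(i\lambda-1)/2}\left(\sqrt2\,e^{3\pi i/4}p\right).
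\ee
Let $\varphi(p)=p^2/2+(\lambda/2)\ln(\sqrt2|p|)$. By the standard asymptotics of parabolic cylinder functions \cite{GR}, $\sqrt{2|p|}\,\psi$ behaves as $e^{i\varphi}$ for $p\to-\infty$ and as $\alpha e^{-i\varphi}+\beta e^{i\varphi}$ for $p\to+\infty$, with errors $O(p^{-2})$. The coefficients are
\be
\alpha=\frac{\sqrt{2\pi}\,e^{-\pi\lambda/4}}{\Gamma\left(\frac{1-i\lambda}2\right)},\qquad \beta=-ie^{-\pi\lambda/2},\qquad |\alpha|^2=1+e^{-\pi\lambda}.
\ee
A mode that runs from $p=-p_-<0$ to $p=p_+>0$ therefore has
\be
A=\alpha e^{-i(\varphi_++\varphi_-)}+O(\epsilon),\qquad B=\beta e^{i(\varphi_+-\varphi_-)}+O(\epsilon),\qquad \epsilon=\frac1{1+p_+^2}+\frac1{1+p_-^2}, \label{AB}
\ee
with $\varphi_\pm=\varphi(p_\pm)$. In any sweep, a mode whose momentum keeps its sign has $B=O(\epsilon)$ by (\ref{adiabatic}). The sum of $\epsilon$ over all modes is $O(1)$.

\emph{Constant field.} Switch on $f=1$ at time zero. By time $t$, the number of modes that have crossed $p=0$ is $N+O(1)$, where $N=qELt/2\pi$. Equation (\ref{AB}) gives
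\be
W=w_0Lt+O(1) \label{const}
\ee
on every circle, in agreement with \cite{QS} and with the mode counting of \cite{CM}.

The current $J=(2q/L)\sum_jp_j|\psi_j|^2$ retains the phases. We have $2\omega|\psi|^2=1+2|B|^2+2\,{\rm Re}\,\bar AB$. With a smooth even cutoff in $p$, the first term gives the bounded vacuum current $(2qm/\pi)\sum_{n\ge1}K_1(nmL)\sin n\theta$. Inserting (\ref{AB}) in the other two terms gives
\be
\frac{J}{J_0}=1+\frac{{\rm Re}(\bar\alpha\beta Z)}{|\beta|^2}+O(1/t),\qquad
Z=\frac1N\sum_{0<p_j<t}e^{ip_j^2}(\sqrt2\,p_j)^{i\lambda}, \label{current}
\ee
where $J_0=q^2Et\,e^{-\pi\lambda}/\pi$ is the Schwinger current. We evaluate $Z$ in the two subsections below.

\emph{Slowly reversed field.} Now reverse the field at intervals $T$, with a fixed rise time $t_0\ge0$:
\be
f(t)=\frac{t}{\sqrt{t^2+t_0^2}}\;\frac{T-t}{\sqrt{(T-t)^2+t_0^2}}\quad(0<t<T),\qquad f(t+T)=-f(t). \label{profile}
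\ee
For $t_0=0$ this is a square wave. If the field acts for $M$ full cycles, the decay rate per unit length is
\be
w(T)=\lim_{M\to\infty}\frac{W}{2MTL}.
\ee
We are interested in the static limit $T\to\infty$.

Let $U$ be the propagator over $(0,T)$. Since $p(2T-t)=p(t)$, and time reversal exchanges $X_1$ and $X_2$, the propagator over a cycle is ${\cal U}=\sigma_1U^{-1}\sigma_1U$. Its half-trace and the logarithm of its spectral radius are
\be
F={\rm Re}(A^2-B^2),\qquad \mu=\cosh^{-1}\max(1,|F|).
\ee
The upper left entry of ${\cal U}^M$ has modulus between $\|{\cal U}^M\|/2$ and $\|{\cal U}^M\|$. Its logarithm divided by $M$ therefore tends to $\mu$. It also lies between $0$ and $2\sinh^{-1}|B|$, which is summable over modes. Dominated convergence gives
\be
w(T)=\frac1{LT}\sum_j\mu_j . \label{floquet}
\ee
Any fixed number of resonant modes contributes nothing to (\ref{floquet}) as $T\to\infty$. An enhancement in the static limit requires a finite fraction of all the modes that cross $p=0$.

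To find the phases, write $p=k+a(t)$ with $a(t)=\int_{T/2}^tf\,dt'$. Here $k=k_j=2\pi(j+x)/L$, and $2\pi x$ is the holonomy at $t=T/2$. The function $a$ is odd about $T/2$ and ranges over $[-P,P]$. The weight $1-f$ is concentrated near the two ends, each of which contributes $t_0+o(1)$ to its integral. Hence $P=T/2-t_0+o(1)$. The crossing modes have $|k|<P$ and $p_\pm=P\pm k$.

Put $y=k/P$, fix a small $\delta>0$, and consider the bulk modes $|y|\le1-\delta$. For these, $f=1+O(P^{-2})$ while $|p|\le\delta P/2$. Use $p$ as the variable in (\ref{X}) on the interval $|p|\le\sqrt P$. The generator differs from that of the constant field by a term of integrated norm $\int\omega(1/f-1)\,dp=O(1/P)$. Outside this interval apply (\ref{adiabatic}) with $K=\sqrt P$. It follows that (\ref{AB}) holds with error $O(1/P)$ and with
\be
\varphi_\pm=\varphi(p_\pm)+\int_{\pm p>0}\omega\,(1-f)\,dt .
\ee
Since $\omega-|p|=O(1/(1+|p|))$, replacing $\omega$ by $|p|$ here also costs $O(1/P)$. To this accuracy,
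\begin{align}
\varphi_++\varphi_-&=\varphi(P+k)+\varphi(P-k)+I(k),\qquad I(k)=\int_0^T|k+a|\,(1-f)\,dt,\\
\varphi_+-\varphi_-&=\varphi(P+k)-\varphi(P-k)+k(T-2P).
\end{align}
The function $I$ is even. Its second derivative is $2(1/f-1)$, evaluated at the crossing time $t=P-k+O(1)$, so
\be
I''(k)=\frac{t_0^2}{(P-k)^2}+\frac{t_0^2}{(P+k)^2}+O(P^{-3}),\qquad I(k)=I(0)-t_0^2\ln(1-y^2)+O(1/P).
\ee
Using $\beta^2=-|\beta|^2$, we obtain, up to $O(1/P)$,
\be
F=|\alpha|^2\cos\Sigma+|\beta|^2\cos\Delta, \label{F}
\ee
where $\Sigma=2(\varphi_++\varphi_-)-2\arg\alpha$ and $\Delta=2(\varphi_+-\varphi_-)$ take the values
\be
\Sigma_j=\Theta(T)+\pi\rho\,(j+x)^2+\Lambda\ln(1-y_j^2),\qquad
\Delta_j=\frac{4\pi T}{L}(j+x)+\lambda\ln\frac{1+y_j}{1-y_j}. \label{phases}
\ee
The two mode-independent quantities are
\be
\Lambda=\lambda\left(1-\frac{2t_0^2}{R_0^2}\right),\qquad
\Theta(T)=2P^2+\lambda\ln(2P^2)+2I(0)-2\arg\alpha=\frac{T^2}2+o(T). \label{Theta}
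\ee
The last equality uses $I(0)/P\to2t_0$.

Let $\mu(\Sigma,\Delta)$ denote the continuous function on the torus defined by (\ref{F}). In (\ref{floquet}), the modes that do not cross contribute $O(1/T)$, and the crossing modes outside the bulk contribute $O(\delta)$. Sending $T\to\infty$ and then $\delta\to0$ gives the master formula
\be
w(T)=\frac{qE}{2\pi}\,\big\langle\mu(\Sigma_j,\Delta_j)\big\rangle+o(1), \label{master}
\ee
where the brackets denote the mean over modes with $|k_j|<P$. It holds for every $\lambda>0$ and $L>0$.

Two properties of $\mu$ will be needed. First, $|F|\le1+2|\beta|^2$ gives $\mu\le2\sinh^{-1}|\beta|$, and hence
\be
\limsup_{T\to\infty}w(T)\le\frac{qE}{\pi}\sinh^{-1}e^{-\pi\lambda/2}. \label{bound}
\ee
The same bound holds for any succession of long sweeps of the shape (\ref{profile}), periodic or not. Indeed, norms are submultiplicative, so each sweep adds at most $2\sum_j\sinh^{-1}|B_j|$ to the upper bound $2\sum_j\ln\|U_j\|$ on $W$. No choice of timing can do better than halve the exponent.

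Second, for every $\Delta$,
\be
\int_0^{2\pi}\frac{d\Sigma}{2\pi}\,\mu(\Sigma,\Delta)=\ln|\alpha|^2 . \label{sumrule}
\ee
This is a case of the Herman--Avila--Bochi formula \cite{AvB}, and it has a short direct proof. Jensen's formula gives $\mu=\int_0^{2\pi}\ln|2F-2\cos\gamma|\,d\gamma/2\pi$. Integrate over $\Sigma$ first. Since $\big|\cos\gamma-|\beta|^2\cos\Delta\big|\le|\alpha|^2$, Jensen's formula again gives $\ln|\alpha|^2$ for every $\gamma$.

There are now two cases.

\subsection{Case: $\rho$ irrational, or $L=\infty$}

We use Weyl's estimate \cite{Weyl}: for irrational $c$,
\be
\sup_{c'\in\mathbb R}\Big|\sum_{j=1}^ne^{2\pi i(cj^2+c'j)}\Big|=o(n).
\ee
It is uniform in $c'$ because differencing removes the linear term. By partial summation it remains true with a weight of bounded size and variation. The logarithmic phases in (\ref{current}) and (\ref{phases}) give such weights once an arbitrarily small fraction of the modes at the ends is discarded.

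It follows that $\langle e^{in\Sigma_j+il\Delta_j}\rangle\to0$ for all integers $n\ne0$ and $l$. By (\ref{sumrule}), the only Fourier component of $\mu$ with $n=0$ is the constant $\ln|\alpha|^2$. Approximating $\mu$ uniformly by its Fej\'er means gives $\langle\mu\rangle\to\ln|\alpha|^2$. The same estimate gives $Z\to0$. For every rise time and holonomy, therefore,
\be
\lim_{T\to\infty}w(T)=w_0,\qquad \lim_{t\to\infty}\frac{J}{J_0}=1, \label{irrational}
\ee
the second limit referring to the constant field. On the line the sums become Fresnel integrals, which are bounded uniformly in their limits and in the linear term. Equation (\ref{irrational}) holds there as well.

\subsection{Case: $\rho$ rational}

\emph{The decay rate.} Let $\rho=r/b$ in lowest terms, and let the holonomy oscillate about zero, so that $x=0$. Fix an angle $\chi$. We send $T\to\infty$ along any sequence for which
\be
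\Theta(T)\equiv\chi \pmod{2\pi},\qquad \text{the fractional part of }2T/L\text{ tends to an irrational number}. \label{timing}
\ee
Such sequences exist. The function $\Theta$ is continuous, and by (\ref{Theta}) its increase over an interval of any fixed length diverges as $T\to\infty$. Every such interval therefore eventually contains a solution of the first condition.

Split the modes into residue classes modulo $2b$. Within a class, $\pi\rho j^2$ is constant modulo $2\pi$. For $l\neq0$, the sum of $e^{in\Sigma_j+il\Delta_j}$ over the bulk modes of a class is a geometric sum with a weight of bounded variation. Its ratio stays away from $1$ by (\ref{timing}), so its mean tends to zero. For $l=0$ the mean is a Riemann sum in $y$. Thus only
\be
\bar\mu(\Sigma)=\int_0^{2\pi}\frac{d\Delta}{2\pi}\,\mu(\Sigma,\Delta)
\ee
survives. This function has period $\pi$, which reduces the classes to $j$ modulo $b$. The master formula gives the limiting rate
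\be
w=\frac{qE}{2\pi b}\sum_{j=1}^{b}\int_0^1dy\;\bar\mu\!\left(\chi+\frac{\pi rj^2}{b}+\Lambda\ln(1-y^2)\right). \label{rational}
\ee

By (\ref{F}), $\bar\mu$ vanishes when $|\cos\Sigma|\le(1-|\beta|^2)/(1+|\beta|^2)$. It is therefore supported in the bands
\be
{\rm dist}(\Sigma,\pi\mathbb Z)<2\arctan e^{-\pi\lambda/2}. \label{band}
\ee
At the centre of a band, $\mu(0,\Delta)=2\sinh^{-1}|\beta\cos(\Delta/2)|$. Differentiating with respect to $|\beta|$ under the integral gives
\be
\bar\mu(0)=\frac4\pi\int_0^{|\beta|}\frac{\arctan z}{z}\,dz .
\ee

Now choose the rise time $t_0=R_0/\sqrt2$. Then $\Lambda=0$: the tails of the reversals cancel the logarithmic phase that the mass gives to each mode. If $\rho$ is an integer and $\chi=0$, every bulk mode sits at the centre of a band. The rate is then
\be
\boxed{\;w_*=\frac{2qE}{\pi^2}\sum_{n=0}^\infty\frac{(-1)^n}{(2n+1)^2}\,\exp\left[-\left(n+\frac12\right)\frac{\pi m^2}{qE}\right]\;} \label{central}
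\ee
for every value of $m^2/qE$. Schwinger's series contains integer multiples of the instanton action $\pi m^2/qE$, whereas this one contains half-odd multiples. In weak fields $w_*/w_0\simeq(4/\pi)e^{\pi\lambda/2}$, and $w_*$ is $2/\pi$ times the upper bound (\ref{bound}). On any given circle, $\rho$ is an integer for the infinite sequence of fields $qE=8\pi/rL^2$, $r=1,2,\ldots$, which tends to zero.

For general $b$, let $\nu^2$ be the largest square dividing $b$. Then $b$ divides $j^2$ exactly when $b/\nu$ divides $j$, which happens for $\nu$ of the $b$ classes. At $\chi=0$ these classes are at band centres, and all others are at least $\pi/b$ away from one. Hence
\be
w\ge\frac{\nu}{b}\,w_*,\qquad\text{with equality if}\quad 2\arctan e^{-\pi\lambda/2}\le\frac{\pi}{b}. \label{general}
\ee
In particular, $w\ge w_*/\nu$ on the circles $L=\nu\sqrt{8\pi/qE}$, $\nu=1,2,\ldots$. These have $\sigma=\nu\sqrt{2\pi/\lambda}$, so in weak fields they are closely spaced on both sides of $\sigma=1$. Along them the enhancement falls off no faster than $1/L$.

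The decay can also be suppressed. At $\chi=\pi/2b$, every class is at least $\pi/2b$ away from a band centre. By (\ref{band}),
\be
w=0\qquad\text{if}\quad 2\arctan e^{-\pi\lambda/2}\le\frac{\pi}{2b}.
\ee
For integer $\rho$ this condition holds at every field strength.

An exponential enhancement does not require the special rise time. For the square wave, $\Lambda=\lambda$. Take $\chi=0$ and let $\lambda\to\infty$ at fixed $b$. In terms of $s=-\lambda\ln(1-y^2)$, the measure $dy$ has a decreasing density of total mass one, which behaves as $1/(2\sqrt{\lambda s})$ at small $s$. The bands have height and width $O(|\beta|)$, so those not centred at $s=0$ contribute $O(|\beta|^2)$ in total. The $\nu$ classes with a band centred at $s=0$ have $\mu\simeq[4|\beta|^2\cos^2(\Delta/2)-s^2]^{1/2}$ there, wherever this is real. Integrating over $s$ and $\Delta$ gives
\be
w\simeq\frac\nu b\,\frac{qE}{2\pi}\,\frac{C}{\sqrt\lambda}\,e^{-3\pi\lambda/4},\qquad
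C=\int_0^1\!\sqrt{1-z^4}\,dz\int_0^{2\pi}\!\frac{d\Delta}{2\pi}\Big|2\cos\frac\Delta2\Big|^{3/2}
=\frac{\sqrt2\,\Gamma(1/4)^2}{9\,\Gamma(3/4)^2}. \label{square}
\ee

\emph{The current in a constant field.} Return to (\ref{current}), and write $\rho/2=r'/b'$ in lowest terms. With $x=\theta(t)/2\pi$, the quadratic phase is $c_j=e^{ip_j^2}=e^{i\pi r'(j+x)^2/b'}$, and
\be
c_{j+b'}=e^{2\pi ir'(x+b'/2)}\,c_j .
\ee
The sequence $c_j$ is periodic at the times $t_n$ when $r'(x+b'/2)$ is an integer. These times are spaced by $L/2b'$. The mean $G_n$ of $c_j$ over a period is then a Gauss sum, with
\be
|G_n|^2=\frac1{b'^2}\sum_{l=0}^{b'-1}e^{i\pi r'(l^2+2lx)/b'}\sum_{j=0}^{b'-1}e^{2\pi ir'lj/b'}=\frac1{b'},
\ee
since only $l=0$ contributes.

Put $t=t_n+\eta/(2qEt_n)$ with $\eta$ bounded. Then $p_j^2$ differs from its value at $t_n$ by $\eta p_j/t+o(1)$. Each residue class modulo $b'$ in $Z$ becomes a Riemann sum in $y=p_j/t$, and as $n\to\infty$,
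\be
\frac{J}{J_0}=1+\sqrt{\frac{1+e^{\pi\lambda}}{b'}}\;{\rm Re}\left[e^{i\gamma_n}(2qEt^2)^{i\lambda/2}\int_0^1y^{i\lambda}e^{i\eta y}\,dy\right]+o(1). \label{spike}
\ee
Here $\gamma_n=\arg(\bar\alpha\beta G_n)$ has period $r'$ in $n$. At $\eta=0$ the integral is $1/(1+i\lambda)$. The phase $\lambda\ln t_n$ is unbounded and its increments tend to zero, so the values of $J/J_0$ at the times $t_n$ accumulate on the whole interval with endpoints
\be
1\pm\sqrt{\frac{1+e^{\pi\lambda}}{b'(1+\lambda^2)}} .
\ee
The current thus has spikes of width $\propto1/t$ and height $\propto t$. In weak fields they have either sign and exceed $J_0$ by a factor of $e^{\pi\lambda/2}$, up to powers of $\lambda$ and $b'$. Together with (\ref{irrational}), this shows that $J/J_0\to1$ if and only if $\rho$ is irrational.

Averaging over a Bloch period turns $NZ$ into a bounded Fresnel integral, so the mean current agrees with \cite{QS}. The spikes do not appear in the formula of that paper, which is derived for a field that has always been on. In that setting the sum in (\ref{current}) has no upper limit and does not converge.

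\section{Discussion}

The factor $e^{-\pi\lambda/2}$ identified in \cite{SS} is the amplitude for creating one pair, and it shows up only through interference. A constant field creates pairs in each mode once, so the decay rate keeps its non-compact value (\ref{const}). The amplitude interferes with the vacuum in the current, and with later creation events if the field is reversed. On the line these terms cancel between momenta. On a circle, pairs are created once per Bloch period $2\pi/qEL$, and the two members of a fast pair meet at intervals $L/2$. The ratio of these times is $\rho/2$. When it is rational, pairs of different ages meet simultaneously and the cancellation fails. This commensurability governs the enhancement, while $L=2m/qE$ marks only a smooth crossover in the winding amplitudes.

In the static limit, the exponent of the decay rate is $\pi\lambda$ on the line and on incommensurate circles. On commensurate circles with resonant timing it is $3\pi\lambda/4$ for a square wave and $\pi\lambda/2$ for the rise time $R_0/\sqrt2$. The last value is optimal by (\ref{bound}). We have not determined whether another waveform closes the remaining factor $2/\pi$ in the prefactor.

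The enhancement is a narrow resonance. By (\ref{sumrule}), the average of (\ref{rational}) over $\chi$ is exactly $w_0$. From (\ref{phases}) and (\ref{band}), approaching $w_*$ requires $\Theta$ and $\Lambda$ to be controlled to about $e^{-\pi\lambda/2}$, and $\rho$ to about $e^{-\pi\lambda/2}/(qELT)^2$. Since $\mu\le2e^{-\pi\lambda/2}$, the rate sets in only after roughly $e^{\pi\lambda/2}$ cycles. It relies on stimulated emission and so is specific to bosons. Non-compact transverse dimensions would make $\lambda$ depend on the transverse momentum and disturb the tuning, so we draw no conclusions for higher-dimensional cosmology.

As in \cite{SS}, the field has been treated as external, which corresponds to $q\to0$ at fixed $qE$. At finite coupling the created pairs change $E$, and with it $\rho$. How backreaction then limits the resonance remains open.

\begin{thebibliography}{99}
\bibitem{Schwinger} W.~Heisenberg and H.~Euler, Z. Phys. {\bf 98}, 714 (1936); J.~Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
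\bibitem{Brown} A.~R.~Brown, Phys. Rev. D {\bf 98}, 036008 (2018), arXiv:1512.05716.
\bibitem{Draper} P.~Draper, Phys. Rev. D {\bf 98}, 125014 (2018), arXiv:1809.10768.
\bibitem{HKY} X.-Y.~Hu, M.~Kleban and C.~Yu, arXiv:2107.04561.
\bibitem{HMR} S.~Hassan and J.~March-Russell, arXiv:2605.11081.
\bibitem{SS} P.~Samantray and S.~Singh, ``Schwinger Effect in Compact Space,'' arXiv:2010.13453.
\bibitem{QS} Y.~Qiu and L.~Sorbo, Phys. Rev. D {\bf 102}, 045010 (2020), arXiv:2005.10121.
\bibitem{Yamada} Y.~Yamada, PTEP {\bf 2024}, 083B09 (2024), arXiv:2403.13451.
\bibitem{NN} N.~B.~Narozhny and A.~I.~Nikishov, Sov. Phys. JETP {\bf 38}, 427 (1974).
\bibitem{KLS} L.~Kofman, A.~Linde and A.~A.~Starobinsky, Phys. Rev. D {\bf 56}, 3258 (1997).
\bibitem{FLB} F.~Fillion-Gourdeau, E.~Lorin and A.~D.~Bandrauk, arXiv:1207.4742.
\bibitem{AD} E.~Akkermans and G.~V.~Dunne, Phys. Rev. Lett. {\bf 108}, 030401 (2012).
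\bibitem{BK} M.~V.~Berry and S.~Klein, J. Mod. Opt. {\bf 43}, 2139 (1996).
\bibitem{IS} F.~M.~Izrailev and D.~L.~Shepelyansky, Theor. Math. Phys. {\bf 43}, 553 (1980).
\bibitem{Gorelik} L.~Gorelik {\it et al.}, ``Fractional pumping of energy into a ballistic quantum ring,'' arXiv:cond-mat/9701126.
\bibitem{GR} I.~S.~Gradshteyn and I.~M.~Ryzhik, {\it Table of Integrals, Series, and Products}, formula 9.246.
\bibitem{CM} T.~D.~Cohen and D.~A.~McGady, Phys. Rev. D {\bf 78}, 036008 (2008), arXiv:0807.1117.
\bibitem{AvB} A.~Avila and J.~Bochi, Israel J. Math. {\bf 131}, 125 (2002).
\bibitem{Weyl} H.~Weyl, Math. Ann. {\bf 77}, 313 (1916).
\end{thebibliography}

\end{document}
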